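\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title{A short proof that the critical set of a nonlinear
Sturm-Liouville operator can be flattened}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(u) = -u'' + f(u)$ act on $H^2_D([0,\pi])$, the Sobolev space with
Dirichlet conditions. Burghelea, Saldanha and Tomei proved that, for generic
$f$, a diffeomorphism of the domain takes the critical set of $F$ to a union
of isolated parallel hyperplanes. We give a short proof, under a weaker
hypothesis. Each component is contracted by inserting a step function whose
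jump is located by the monotonicity of an eigenvalue. The diffeomorphism is
obtained by cutting along the components and collapsing each resulting
boundary to a point.
\end{abstract}

\section{Introduction}

Let $f: \RR \to \RR$ be smooth. Write $L^2 = L^2([0,\pi])$ and let $H^2_D$ be
the space of $u \in H^2([0,\pi])$ with $u(0) = u(\pi) = 0$. The Dirichlet
problem for the equation $-u'' + f(u) = g$ leads to the operator
\[ F: H^2_D \to L^2, \qquad F(u) = -u'' + f(u). \]
Its critical set $C$ consists of those $u$ for which $0$ is an eigenvalue of
$DF(u)v = -v'' + f'(u)v$. Let $\lambda_m(u)$ be the $m$-th eigenvalue of
$DF(u)$ and set
\[ C_m = \{ u \in H^2_D \mid \lambda_m(u) = 0 \}, \qquad
\Sigma = \{ m \in \ZZ \mid m > 0,\ -m^2 \in f'(\RR) \}. \]
Our only assumption on $f$, in force throughout, is
\begin{equation}
f''(x) \ne 0 \quad \text{whenever } f'(x) = -m^2
\text{ for a positive integer } m. \tag{T}
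\end{equation}

\begin{theo}\label{theo:main}
The connected components of $C$ are the sets $C_m$, $m \in \Sigma$, and each
is a smooth contractible hypersurface in $H^2_D$. Given a nonzero continuous
linear functional $\ell$ on $H^2_D$, there is a diffeomorphism of $H^2_D$
taking $C_m$ to the hyperplane $\ell^{-1}(m)$ for every $m \in \Sigma$.
\end{theo}

This contains the main theorem of Burghelea, Saldanha and Tomei
\cite[Theorem 1]{BST1}. Their \emph{tame} nonlinearities satisfy (T), together
with conditions on $f'(0)$ and the roots of $f''$ which we do not need.

The change of variables comes from the following statement, proved in Section
\ref{section:change}. We denote by $\HH$ a real separable Hilbert space of
infinite dimension. Contractible spaces are nonempty by convention.

\begin{theo}\label{theo:flat}
Let $\Sigma$ be a set of consecutive positive integers, finite or not, and let
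$\lambda_m: \HH \to \RR$, $m \in \Sigma$, be smooth functions such that
\begin{enumerate}[(a)]
\item for each $u$, the sequence $\lambda_m(u)$ is strictly increasing and has
only finitely many negative terms;
\item $0$ is a regular value of $\lambda_m$ and $C_m = \lambda_m^{-1}(0)$ is
contractible.
\end{enumerate}
Given a nonzero continuous linear functional $\ell$ on $\HH$, there is a
diffeomorphism of $\HH$ taking each $C_m$ to $\ell^{-1}(m)$.
\end{theo}

To apply it we need the next result, proved in Section \ref{section:contract}.

\begin{prop}\label{prop:contract}
For $m \in \Sigma$, the set $C_m \subset H^2_D$ is nonempty, and the inclusion
in $C_m$ of any compact subset is homotopic to a constant.
\end{prop}

Here is the idea. Fix $x_m$ with $f'(x_m) = -m^2$. Given $u \in C_m$, overwrite
it on $[0,s]$ with the constant $x_m$. This moves $\lambda_m$ away from zero.
To bring it back, overwrite an initial part of $[0,s]$ once more, with a point
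where $f'$ is largest, or smallest, on an interval containing all the values
in play. By monotonicity, exactly one such correction works. As $s$ runs from
$0$ to $\pi$, the function $u$ is deformed into the constant $x_m$, with
$\lambda_m = 0$ all along. The intermediate functions have jumps, which are
removed at the end by a single smoothing (Section \ref{section:smooth}).

\bigskip

The study of such operators through their critical sets goes back to
Ambrosetti and Prodi \cite{AP} and to Berger and Podolak \cite{BP}. For convex
$f$, Ruf \cite{Ruf} and Bueno and Tomei \cite{BT} showed that each $C_m$ is a
graph over a hyperplane. In that case $\lambda_m$ is monotone along parallel
lines. For general $f$, our step functions take the place of these lines.

The only earlier proof of the general case known to us is that of \cite{BST1},
which is also the one outlined in the survey \cite{ST}. It squeezes the graph
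of a Pr\"ufer angle between two walls, in a five step homotopy which requires
soldering, polynomial approximation and measure estimates. It also relies on
two general theorems proved there, one on dense inclusions of Banach spaces
and one on diffeomorphisms of pairs of Hilbert manifolds. The latter rests on
three isotopy theorems. None of this is used below. We do keep two classical
results quoted in \cite{BST1}, in weaker forms: a contractible Hilbert
manifold is diffeomorphic to $\HH$, and $GL(\HH)$ is connected.

Several ingredients have precedents. The target $x_m$ comes from \cite{BST1}.
Building a homotopy through discontinuous functions and repairing it afterwards
is the strategy of \cite{MST} for Nemytski\u{\i} functionals and of
\cite{BST2} for the periodic problem, where $f'$ is assumed surjective and
nowhere flat. Switching to extreme values is the bang-bang idea of control
theory; in \cite{SZ}, curves of bounded curvature are deformed into paths of
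this type. Collapsing a boundary is a variant of capping it with disks, as is
done in \cite{BST1}. The contractibility of the regions between the
hypersurfaces is obtained essentially as in \cite{ST}, and Lemma
\ref{lemma:germ} is the local step in the disk theorem of Palais \cite{Pa1}.

\section{Smoothing}
\label{section:smooth}

We use the following standard properties of the linear problem.

\begin{fact}[{\cite[Chapter 2]{PT}}]\label{fact:SL}
For $q \in L^2$, the Dirichlet eigenvalues of $v \mapsto -v'' + qv$ form a
sequence $\mu_1(q) < \mu_2(q) < \cdots$ tending to $+\infty$. Each
$\mu_m: L^2 \to \RR$ is smooth and $D\mu_m(q)\,p = \int_0^\pi p\,v^2\,dt$,
where $v$ is the $L^2$-normalized $m$-th eigenfunction. The function $v$ has
finitely many zeros.
\end{fact}

Integrating the derivative along a segment gives the comparison principle
\begin{equation}\label{eq:compare}
q_0 \le q_1 \text{ a.e.\ and } q_0 \ne q_1 \text{ in } L^2
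\quad\Longrightarrow\quad \mu_m(q_0) < \mu_m(q_1).
\end{equation}
Also, $\mu_m$ vanishes at the constant potential $-m^2$.

The formula $\lambda_m(w) = \mu_m(f'(w))$ extends $\lambda_m$ to a smooth
function on $L^\infty = L^\infty([0,\pi])$. We enlarge $C_m$ to
\[ \tilde C_m = \{ w \in L^\infty \mid \lambda_m(w) = 0,\
f''(w) \ne 0 \text{ on a set of positive measure} \}. \]
Set $\xi_w(t) = f''(w(t)) \sin t$. For $w \in \tilde C_m$ we have
\begin{equation}\label{eq:transverse}
D\lambda_m(w)\,\xi_w = \int_0^\pi f''(w)^2\, v^2 \sin t \,dt > 0.
\end{equation}
By the chain rule and the inclusion $H^2 \subset C^1$, the map
$u \mapsto \xi_u$ takes $H^2_D$ continuously to itself.

\begin{lemma}\label{lemma:regular}
If $u \in C_m$, then $f'(u(t_0)) = -m^2$ for some $t_0 \in (0,\pi)$.
Consequently $C_m = \emptyset$ for $m \notin \Sigma$, $C_m \subset \tilde C_m$,
and $0$ is a regular value of $\lambda_m: H^2_D \to \RR$.
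\end{lemma}

\begin{proof}
If there were no such $t_0$, then $f'(u) + m^2$ would have constant sign on
$(0,\pi)$, and \eqref{eq:compare} would give $\lambda_m(u) \ne 0$. By (T),
$f''(u) \ne 0$ near $t_0$. Thus $u \in \tilde C_m$ and \eqref{eq:transverse}
applies.
\end{proof}

The next lemma brings compact families in $\tilde C_m$ back to $C_m$. The set
$C_m$ and its subsets always carry the $H^2$ topology.

\begin{lemma}\label{lemma:smooth}
Let $Q \subset \tilde C_m$ be bounded in $L^\infty$ and compact in $L^2$. There
is a map $\Theta: Q \to C_m$, continuous for the $L^2$ topology on $Q$, whose
restriction to $Q \cap C_m$ is homotopic in $C_m$ to the inclusion.
\end{lemma}

\begin{proof}
For $\epsilon \in [0,1]$, let $P_\epsilon$ multiply the coefficient of
$\sin nt$ in a sine series by $(1 + \epsilon n^2)^{-1}$. Then $P_0$ is the
identity, and $(\epsilon,w) \mapsto P_\epsilon w$ is continuous both from
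$[0,1] \times L^2$ to $L^2$ and from $[0,1] \times H^2_D$ to $H^2_D$. For
$\epsilon > 0$, the operator $P_\epsilon: L^2 \to H^2_D$ is bounded and
$y = P_\epsilon w$ solves $y - \epsilon y'' = w$, so that
$\|P_\epsilon w\|_\infty \le \|w\|_\infty$ by the maximum principle.

For $(w,\epsilon,\tau)$ in the compact space $Q \times [0,1] \times [-1,1]$, put
\[ z = P_\epsilon(w + \tau \xi_w), \qquad
\psi(w,\epsilon,\tau) = \lambda_m(z). \]
On uniformly bounded sets of functions, products and compositions with smooth
functions are $L^2$-continuous. Hence $\psi$ and
\[ \partial_\tau \psi = D\mu_m(f'(z)) \big( f''(z)\, P_\epsilon \xi_w \big) \]
are continuous. At $\epsilon = \tau = 0$ we have $\psi = 0$ and, by
\eqref{eq:transverse}, $\partial_\tau \psi > 0$. By compactness there is
$\delta \in (0,1]$ such that $\partial_\tau \psi > 0$ for
$\epsilon, |\tau| \le \delta$, and then $\epsilon_0 \in (0,\delta]$ such that
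\[ \psi(w,\epsilon,-\delta) < 0 < \psi(w,\epsilon,\delta)
\qquad \text{for } w \in Q,\ \epsilon \le \epsilon_0. \]
For such $w$ and $\epsilon$, the function $\psi(w,\epsilon,\cdot)$ has a unique
root $\tau(w,\epsilon) \in [-\delta,\delta]$. This root is continuous in
$(w,\epsilon)$, since its graph is compact, and $\tau(w,0) = 0$. Set
\[ \Theta_\epsilon(w) = P_\epsilon\big(w + \tau(w,\epsilon)\,\xi_w\big). \]
Then $\Theta = \Theta_{\epsilon_0}$ maps $Q$ continuously to $C_m$. On
$Q \cap C_m$, the maps $\Theta_\epsilon$, $0 \le \epsilon \le \epsilon_0$, form
an $H^2$-continuous homotopy in $C_m$ from the inclusion to $\Theta$.
\end{proof}

\section{The change of variables}
\label{section:change}

This section, which is independent of the previous one, contains the proof of
Theorem \ref{theo:flat}. An $\HH$-manifold is a separable metrizable smooth
manifold without boundary, modeled on $\HH$.

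\begin{fact}[\cite{Pa2}, \cite{BK}, \cite{Mo}, \cite{EE}]\label{fact:H}
A nonempty path connected $\HH$-manifold with trivial homotopy groups is
diffeomorphic to $\HH$.
\end{fact}

\begin{fact}[\cite{Ku}]\label{fact:GL}
The group $GL(\HH)$ is connected in the norm topology.
\end{fact}

Let $\BB$ be the open unit ball of $\HH$ and $\Ss$ the unit sphere. Recall that
$\Ss$ is contractible, and hence diffeomorphic to $\HH$.

\begin{lemma}\label{lemma:germ}
Let $N$ and $N'$ be diffeomorphic to $\HH$ and let $A \subset N$ consist of one
or two points. Any diffeomorphism $\chi$ from a neighborhood of $A$ onto an
open subset of $N'$ agrees near $A$ with a diffeomorphism from $N$ onto $N'$.
\end{lemma}

\begin{proof}
We may assume that $N = N' = \HH$ and, after composing with an affine
automorphism, that $\chi$ fixes the points of $A$. Call a germ of
diffeomorphism fixing $0$ \emph{good} if, for every ball centered at $0$, it
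extends to a diffeomorphism of $\HH$ equal to the identity outside that ball.
It suffices to show that all germs are good, since the points of $A$ can then
be treated in disjoint balls.

Take a smooth $\beta: \HH \to [0,1]$, equal to $1$ near $0$ and supported in
$\BB$, with $\|D\beta\|$ bounded by some $L$. Put $\eta = 1/(2L+2)$ and suppose
that $\|D\chi(0) - I\| < \eta$. For small $\rho$ we have
$\|D\chi - I\| \le \eta$ on $\rho\BB$, so that
\[ e(x) = \beta(x/\rho)\,(\chi(x) - x), \]
extended by zero, satisfies $\|De\| \le L\eta + \eta = 1/2$. Then $I + e$ is a
diffeomorphism of $\HH$, and $\chi$ is good.

The good germs form a group. By the above, their derivatives at $0$ form an
open subgroup of $GL(\HH)$, which is all of $GL(\HH)$ by Fact \ref{fact:GL}.
Since germs with derivative $I$ are also good, every germ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:flat}]
Assume $\Sigma \ne \emptyset$. For $m \in \Sigma \cup \{\min\Sigma - 1\}$ let
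\[ U_m = \{ u \in \HH \mid \lambda_m(u) < 0 < \lambda_{m+1}(u) \}. \]
Here and below, any condition or construction involving $\lambda_j$ or $C_j$
with $j \notin \Sigma$ is omitted. By (a), the open sets $U_m$ and the closed
sets $C_m$ partition $\HH$. The family $(C_m)$ is locally finite, since the
open set $\{\lambda_j > 0\}$ misses $C_m$ for all $m \ge j$. Hence the $C_m$
have pairwise disjoint open neighborhoods.

\smallskip\noindent\textbf{Step 1: tubes.}
There are open smooth embeddings $\phi_m: \Ss \times (-1,1) \to \HH$,
$m \in \Sigma$, with disjoint images, such that
\begin{enumerate}[(i)]
\item $\phi_m(\Ss \times \{0\}) = C_m$ and $\lambda_m(\phi_m(x,r))$ has the
sign of $r$;
\item $\phi_m(\Ss \times [-\rho,\rho])$ is closed in $\HH$ for $\rho < 1$.
\end{enumerate}
These are the usual closed tubular neighborhoods. Indeed, let $\Phi$ be the
local flow of $\nabla\lambda_m / \|\nabla\lambda_m\|^2$ within the neighborhood
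of $C_m$ chosen above. For $x \in C_m$ we have $\lambda_m(\Phi_r(x)) = r$, so
$(x,r) \mapsto \Phi_r(x)$ is a diffeomorphism from a neighborhood of
$C_m \times \{0\}$ in $C_m \times \RR$ onto an open set $T$. Take an open
$T' \supset C_m$ with $\overline{T'} \subset T$. A partition of unity gives a
smooth $\delta: C_m \to (0,\infty)$ with $\Phi_r(x) \in T'$ for
$|r| \le \delta(x)$. Identify $C_m$ with $\Ss$ by Fact \ref{fact:H} and set
$\phi_m(x,r) = \Phi_{r\delta(x)}(x)$.

The image of $\phi_m$ is connected and meets no other $C_j$. Thus its negative
half lies in $U_m$ and its positive half in $U_{m-1}$.

\smallskip\noindent\textbf{Step 2: each $U_m$ is contractible.}
A continuous map from a closed subset of a metric space to $\HH$ extends to the
whole space \cite{Du}. As $C_j$ is homeomorphic to $\HH$, there is therefore a
retraction $R_j: \HH \to C_j$. Using $R_m$ on $\{\lambda_m \ge 0\}$, $R_{m+1}$
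on $\{\lambda_{m+1} \le 0\}$ and the identity elsewhere, we retract $\HH$ onto
$C_m \cup U_m \cup C_{m+1}$. This set is thus contractible, and pushing inwards
along the tubes shows that it is homotopy equivalent to $U_m$.

\smallskip\noindent\textbf{Step 3: collapsing the boundaries.}
In polar coordinates, a half tube is a punctured ball. Attach a copy of $\BB$
to $U_m$ along each of its (one or two) half tubes, identifying
$rx \in \BB \setminus \{0\}$, where $x \in \Ss$ and $0 < r < 1$, with
\[ \phi_m(x,-r) \ \text{ in one copy,} \qquad
\phi_{m+1}(x,r) \ \text{ in the other.} \]
We obtain a smooth manifold $\hat U_m$, which consists of $U_m$ and the centers
of the attached balls. By (ii), the closed balls of radius $\rho < 1$ about the
centers are closed in $\hat U_m$. It follows that $\hat U_m$ is Hausdorff and
regular. Being second countable, it is metrizable.

The open sets $U_m$ and $\BB$ are contractible, and so is their intersection
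$\BB \setminus \{0\}$. By van Kampen and Mayer-Vietoris, applied once for each
ball, $\hat U_m$ is simply connected and acyclic. By the Hurewicz theorem and
Fact \ref{fact:H}, it is diffeomorphic to $\HH$.

\smallskip\noindent\textbf{Step 4: comparison with hyperplanes.}
The functions $\lambda'_m = m - \ell$ also satisfy (a) and (b), with
$C'_m = \ell^{-1}(m)$. Steps 1--3 give corresponding objects $\phi'_m$, $U'_m$
and $\hat U'_m$. By Lemma \ref{lemma:germ}, there is a diffeomorphism
$\hat U_m \to \hat U'_m$ which, near each center, is the identity map between
corresponding copies of $\BB$. Deleting the centers, we get a diffeomorphism
$h_m: U_m \to U'_m$. Define a bijection $h: \HH \to \HH$ by
\[ h = h_m \ \text{ on } U_m, \qquad
h = \phi'_m \circ \phi_m^{-1} \ \text{ on } C_m. \]
By the choice of $h_{m-1}$ and $h_m$, the formula
$h = \phi'_m \circ \phi_m^{-1}$ holds on a whole neighborhood
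$\phi_m(\Ss \times (-\rho_m,\rho_m))$ of $C_m$. So $h$ is everywhere a local
diffeomorphism, hence a diffeomorphism, and $h(C_m) = C'_m$.
\end{proof}

\section{Contracting the components}
\label{section:contract}

We return to the operator $F$ and the notation of Section \ref{section:smooth}.

\begin{proof}[Proof of Proposition \ref{prop:contract}]
Choose $x_m$ with $f'(x_m) = -m^2$. By (T), the constant function $x_m$ belongs
to $\tilde C_m$. Lemma \ref{lemma:smooth} with $Q = \{x_m\}$ shows that
$C_m \ne \emptyset$.

Let $K \subset C_m$ be compact. Take a compact interval $J$ containing all
values of all $u \in K$, with $x_m$ in its interior. Let $x_-$ and $x_+$ be
points where $f'|_J$ attains its minimum and its maximum. Since
$f''(x_m) \ne 0$,
\begin{equation}\label{eq:three}
f'(x_-) < f'(x_m) = -m^2 < f'(x_+).
\end{equation}
For $u \in K$, $s \in [0,\pi]$ and $r \in [-s,s]$, define
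\[ w_{u,s,r}(t) = \begin{cases}
x_{\pm}, & 0 \le t < |r|, \text{ where $\pm$ is the sign of $r$}, \\
x_m, & |r| \le t < s, \\
u(t), & s \le t \le \pi.
\end{cases} \]
This function takes values in $J$ and depends $L^2$-continuously on $(u,s,r)$,
so $\lambda_m(w_{u,s,r})$ is continuous in $(u,s,r)$. By \eqref{eq:compare} and
\eqref{eq:three}, it is strictly increasing in $r$. The choice of $x_\pm$ gives
$f'(w_{u,s,-s}) \le f'(u) \le f'(w_{u,s,s})$, and so
\[ \lambda_m(w_{u,s,-s}) \le \lambda_m(u) = 0 \le \lambda_m(w_{u,s,s}). \]
Hence there is a unique $r = r(u,s) \in [-s,s]$ with
$\lambda_m(w_{u,s,r}) = 0$. The function $r(u,s)$ is continuous, since its
graph is compact. Put $W(u,s) = w_{u,s,r(u,s)}$. By uniqueness $r(u,\pi) = 0$,
so that
\[ W(u,0) = u, \qquad W(u,\pi) = x_m. \]

We check that $w = W(u,s)$ lies in $\tilde C_m$. If $|r| < s$, then $w = x_m$
on an interval, and $f''(x_m) \ne 0$. If $|r| = s$, the potentials $f'(w)$ and
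$f'(u)$ are ordered and have the same $m$-th eigenvalue, so they agree a.e.\ by
\eqref{eq:compare}. When $s > 0$, this forces $f'(u) = f'(x_\pm) \ne -m^2$ on
$[0,s]$. Thus, whether or not $s = 0$, the point $t_0$ of Lemma
\ref{lemma:regular} lies in $(s,\pi)$. Near $t_0$ we have
$f''(w) = f''(u) \ne 0$, as required.

Now apply Lemma \ref{lemma:smooth} to $Q = W(K \times [0,\pi])$, which contains
$K$. The inclusion of $K$ in $C_m$ is homotopic to $\Theta|_K$, and
$\Theta \circ W$ is a homotopy in $C_m$ from $\Theta|_K$ to the constant
$\Theta(x_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Fact \ref{fact:SL} and Lemma \ref{lemma:regular}, $C$ is the disjoint union
of the regular levels $C_m$, $m \in \Sigma$. By Proposition
\ref{prop:contract}, each is nonempty and path connected and has trivial
homotopy groups, so it is contractible by Fact \ref{fact:H}. Since $f'(\RR)$ is
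an interval, $\Sigma$ consists of consecutive integers. Hypothesis (a) of
Theorem \ref{theo:flat} holds by Fact \ref{fact:SL}, and that theorem provides
the diffeomorphism. As it takes the sets $C_m$ to the connected components of
$\ell^{-1}(\Sigma)$, they are the connected components of $C$.
\end{proof}

\end{document}
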